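\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sK}{\mathcal K}
\newcommand{\sP}{\mathcal P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}_L}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RE}{\operatorname{Re}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf A Short Proof of the $\ZZ_4$-Linearity of Kerdock, Preparata,\\ Goethals and Delsarte-Goethals Codes}

\bigskip
{\bf ABSTRACT}
\end{center}
Hammons, Kumar, Calderbank, Sloane and Sol\'e showed that the Kerdock and Delsarte-Goethals codes are Gray images of extended cyclic codes over $\ZZ_4$, and that the duals of these quaternary codes give binary codes with the parameters of the Preparata and Goethals codes. A short, self-contained proof is given here. It works with the polynomials $1+xt$, $x\in GF(2^m)$, multiplied modulo $t^3$. The quaternary Kerdock code comes from the characters of the group they generate, and the `Preparata' code from the relations among them. Kerdock's code is then $\ZZ_4$-linear because the norm is multiplicative. The minimal distances 6 and 8 of the `Preparata' and `Goethals' codes follow together from one comparison of degrees and one cross-ratio.

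\section{Introduction}

The codes of Kerdock \cite{Ke}, Preparata \cite{Pr}, Goethals \cite{Go} and Delsarte and Goethals \cite{DG} are nonlinear, yet their weight distributions pair off under the MacWilliams transform. Hammons, Kumar, Calderbank, Sloane and Sol\'e \cite{HKCSS} explained this. Once the Preparata and Goethals codes are slightly altered, each pair is the binary image of a dual pair of linear codes over $\ZZ_4$. (Nechaev \cite{Ne} had earlier given a quaternary description of the punctured Kerdock code.) We reprove this result in full. Theorems~\ref{K}, \ref{P} and \ref{DG} below contain Theorems 10, 13, 14, 24 and 25 of \cite{HKCSS}.

The original proof develops the Frobenius map and trace of a Galois ring, and a list of additive dependencies among its roots of unity. The distance 6 is obtained from the known weight distribution of Preparata's code, or from a decoding algorithm. The distance 8 needs the distance 6, the double-error-correcting BCH code, a doubly transitive automorphism group, and separate eliminations for two types of codeword. The distance of the Delsarte-Goethals codes is taken from \cite{DG}.

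None of this is used here. Let $F=GF(2^m)$, $m$ odd. Lemma~\ref{dict} translates the definitions of the codes into the multiplicative group
\[
\Gamma=\{1+ut+vt^2:\ u,v\in F\}\pmod{t^3},
\]
and from then on we compute only with polynomials over $F$. There are two main steps.
\begin{itemize}
\item[(1)] The norm from $F$ to $GF(2)$ maps $\Gamma$ to a cyclic group of order 4. The norm of $1+xt$ is $1+\tr(x)t+Q(x)t^2$, where $Q$ is the quadratic form that defines Kerdock's code. This identifies the binary image.
\item[(2)] A dual codeword of too small a weight gives either two coprime polynomials that are equal, or four points of $F$ with cross-ratio in $GF(4)\setminus GF(2)$. This gives both distances, 6 and 8.
\end{itemize}

Several ingredients are known. That $\Gamma$ is the additive group of Witt vectors of length two is classical, and characters of such groups were studied by Hayes \cite{Ha}. Locator polynomials and Newton's identities were applied to Lee distances over $\ZZ_4$ by Calderbank, McGuire, Kumar and Helleseth \cite{CMKH}, whose paper is the closest precedent for step (2). Comparing the locators of the positive and negative parts of a word is a device of Roth and Siegel \cite{RS}; see also Bose and Chowla \cite{BC} and Tallini and Bose \cite{TB}. The weights of the Kerdock and Delsarte-Goethals codes have been treated through $\ZZ_4$-valued quadratic forms by Calderbank, Cameron, Kantor and Seidel \cite{CCKS} and Schmidt \cite{Sc}, and through stabilizer states by Can, Rengaswamy, Calderbank and Pfister \cite{CRCP}. Lemma~\ref{sum} is the standard core of those arguments, and we need no classification of forms. What we believe to be new is the use of the norm in (1), and the cross-ratio in (2), which removes the separate analysis of each code and each type of word.

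Section~2 collects standard facts, with proofs, and Section~3 passes to $\Gamma$. Sections~4 and 5 treat the Kerdock and `Preparata' codes, and Section~6 the remaining families. We quote from the literature only the definitions of the classical codes and, for comparison, the fact stated at the end of \S2.3.

\section{Quaternary codes and their binary images}

Throughout, $m\ge3$ is odd, $q=2^m$, $n=q-1$, $F=GF(q)$, and $\tr$ is the trace from $F$ to $GF(2)$. Words of length $q$ are regarded as functions on $F$. An element of $GF(2)$ that appears in an expression over $\ZZ_4$ is read as 0 or 1.

\subsection{The Gray map.}
A quaternary code is a subgroup $\sC$ of $\ZZ_4^\ell$, and $\sC^\perp$ is its dual for the usual inner product. The Lee weight $\wt$ gives $0,1,2,3$ the weights $0,1,2,1$. If $c=\alpha+2\beta$ with $\alpha,\beta$ binary vectors, the Gray image of $c$ is $\phi(c)=(\beta,\alpha+\beta)$.

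The images $00,01,11,10$ of $0,1,2,3$ form a 4-cycle, so the Hamming distance between $\phi(c)$ and $\phi(d)$ is $\wt(c-d)$. Thus $\phi(\sC)$ is distance invariant, and its weights are the Lee weights of $\sC$. Also $\phi(c)+\phi(d)=\phi(c+d+2cd)$, where $cd$ is the componentwise product, since the term $2cd$ cancels the carry. Therefore
\begin{equation}\label{lin}
\phi(\sC)\text{ linear}\ \Longrightarrow\ 2cd\in\sC\quad\text{for all }c,d\in\sC .
\end{equation}

For $c\in\ZZ_4$ and $i=\sqrt{-1}$ we have $\sum_{d\in\ZZ_4}i^{cd}z^{\wt(d)}=(1-z)^{\wt(c)}(1+z)^{2-\wt(c)}$. Multiplying over the coordinates and averaging over $c\in\sC$ gives
\begin{equation}\label{mw}
\sum_{d\in\sC^\perp}z^{\wt(d)}=\frac1{|\sC|}\sum_{c\in\sC}(1-z)^{\wt(c)}(1+z)^{2\ell-\wt(c)} .
\end{equation}
So the weight distribution of $\phi(\sC^\perp)$ is the MacWilliams transform of that of $\phi(\sC)$. Setting $z=1$ gives $|\sC||\sC^\perp|=4^\ell$, whence $\sC^{\perp\perp}=\sC$.

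\subsection{Weights of quadratic functions.}
For $f:F\to\ZZ_4$ put $S(f)=\sum_x i^{f(x)}$. Then $\wt(f)=q-\RE S(f)$.

\begin{lem}\label{sum}
Suppose that
\begin{equation}\label{quad}
f(x+y)=f(x)+f(y)-f(0)+2\tr(x\Lambda(y))\qquad(x,y\in F),
\end{equation}
where $\Lambda:F\to F$ is additive with kernel $V$. Then $|S(f)|^2=q|V|$ if $f$ is constant on $V$, and $S(f)=0$ otherwise. If $|S(f)|^2$ is an odd power of $2$, then $\RE S(f)=\pm|S(f)|/\sqrt2$.
\end{lem}

\begin{proof}
We have $|S(f)|^2=\sum_{y}\sum_x i^{f(x+y)-f(x)}=q\sum_{y\in V}i^{f(y)-f(0)}$, and the last summand is a character of $V$. A Gaussian integer of norm $2^k$ is a unit times $(1+i)^k$, which gives the final assertion.
\end{proof}

\subsection{The classical binary codes.}
Let
\[
Q(x)=\sum_{j=1}^{(m-1)/2}\tr(x^{1+2^j})=\sum_{0\le j<k<m}x^{2^j+2^k}.
\]
The two sums agree because $m$ is odd. For $0\le r\le(m-1)/2$, consider the binary words $(\beta,\alpha+\beta)$ of length $2q$ given by
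\begin{equation}\label{classical}
\alpha(x)=\tr(ax)+A,\qquad
\beta(x)=Q(ax)+\tr(bx)+\sum_{j=1}^r\tr(a_jx^{1+2^j})+B,
\end{equation}
with $a,b,a_j\in F$ and $A,B\in GF(2)$. They form the {\em Delsarte-Goethals code} $DG(m+1,\delta)$, where $\delta=(m+1)/2-r$. The case $r=0$ is the {\em Kerdock code} \cite[Chap.~15, \S5]{MS}.

The original codes of Preparata, Goethals and Hergert have as weight distributions the MacWilliams transforms of those of (\ref{classical}), for $r=0$, $r=1$ and general $r\geq1$ respectively (\cite[Chap.~15]{MS}, \cite{Go}, \cite{He}). This is used only to say that the codes below share their weight distributions with these older codes.

\section{Cyclic codes over $\ZZ_4$ and the group $\Gamma$}

\subsection{The codes.}
Let $h(X)\in\ZZ_4[X]$ be a monic divisor of $X^n-1$ whose reduction mod 2 is primitive of degree $m$. Put $p=(X-1)h$, and let $g$ be the reciprocal of $(X^n-1)/p$. The codes $\sK$ and $\sP$ are the cyclic codes of length $n$ generated by $g$ and $h$ respectively, each extended by a zero-sum check symbol, which we write first.

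Let $R=\ZZ_4[X]/(h)$ and let $\xi$ be the class of $X$. Then $R$ is free over $\ZZ_4$ with basis $1,\xi,\ldots,\xi^{m-1}$, and we identify $R/2R$ with $F$. Writing elements of $R$ as columns in this basis, put
\begin{equation}\label{H}
H=\begin{bmatrix}1&1&1&\cdots&1\\0&1&\xi&\cdots&\xi^{n-1}\end{bmatrix}.
\end{equation}

If $\tilde x\in R$ lifts $x\in F$, then $\tilde x^2$ and $2\tilde x$ depend only on $x$. We denote them by $s(x)$ and $2x$. Let $\theta\in F$ be the reduction of $\xi^{q/2}$. It is a primitive element, and $s(\theta^k)=\xi^k$. We label the coordinates by $0,1,\theta,\ldots,\theta^{n-1}$, so that column $x$ of $H$ has entries $1$ and $s(x)$.

\subsection{Characters and relations.}
The group $\Gamma$ has order $q^2$, and exponent 4 since $(1+ut+vt^2)^4\equiv1\pmod{t^4}$.

\begin{lem}\label{dict}
We have $\sP=\sK^\perp$ and $|\Hom(\Gamma,\ZZ_4)|=q^2$. Moreover $H$ is a generator matrix for $\sK$, and
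\begin{align}
\sK&=\{\,x\mapsto\epsilon+\chi(1+xt):\ \epsilon\in\ZZ_4,\ \chi\in\Hom(\Gamma,\ZZ_4)\,\},\label{Kchar}\\
\sP&=\Big\{\,c:\ \sum_xc_x=0,\ \ \prod_x(1+xt)^{c_x}\equiv1\pmod{t^3}\Big\}.\label{Prel}
\end{align}
\end{lem}

\begin{proof}
A polynomial is a multiple of $h$ just when it vanishes at $\xi$, so $\sP$ is the null space of $H$. Since $h(1)$ is a unit, $H$ without its first column has as null space the cyclic code generated by $p$. A word $c$ is orthogonal to that code just when $cp^*\equiv0\pmod{X^n-1}$, where $p^*$ is the reciprocal of $p$. As $p^*g=1-X^n$, this says that $g$ divides $c$. Finally the rows of $H$ sum to zero, because $4\mid q$ and $h\mid 1+X+\cdots+X^{n-1}$. So $\sK$ is the row space of $H$.

Now define $L:\Gamma\to R$ by $L(1+ut+vt^2)=s(u)+2v$. In $\Gamma$ and $R$ respectively,
\begin{gather*}
(1+ut+vt^2)(1+u't+v't^2)=1+(u+u')t+(v+v'+uu')t^2,\\
s(u)+s(u')=s(u+u')+2uu'.
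\end{gather*}
Thus $L$ is a homomorphism to the additive group of $R$. It is injective because $s(u)$ reduces to $u^2$, so $\Gamma\cong R\cong\ZZ_4^m$. Since $L(1+xt)=s(x)$, the row space and null space of $H$ are (\ref{Kchar}) and (\ref{Prel}).
\end{proof}

\section{Kerdock codes}

\begin{theo}\label{K}
The binary image $\phi(\sK)$ is the Kerdock code. It is nonlinear and distance invariant, with length $2^{m+1}$, $4^{m+1}$ words and minimal distance $2^m-2^{(m-1)/2}$. Its weight distribution is
\[
\begin{array}{c|ccccc}
\text{weight}&0&q-\sqrt{q/2}&q&q+\sqrt{q/2}&2q\\ \hline
\text{number}&1&2q(q-1)&4q-2&2q(q-1)&1
\end{array}
\]
\end{theo}

\subsection{The binary image is given by the norm.}
The norm of $\gamma=1+ut+vt^2\in\Gamma$ is the product of its conjugates,
\[
N(\gamma)=\prod_{j=0}^{m-1}(1+u^{2^j}t+v^{2^j}t^2)=1+\tr(u)\,t+\big(Q(u)+\tr(v)\big)t^2 .
\]
The elements of $\Gamma$ with binary coefficients form a cyclic group of order 4, in which $1+\alpha t+\beta t^2=(1+t)^{\alpha+2\beta}$. Since $N$ is multiplicative,
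\[
\nu(1+ut+vt^2)=\tr(u)+2Q(u)+2\tr(v)
\]
is a homomorphism from $\Gamma$ to $\ZZ_4$. Put $\omega(x)=\nu(1+xt)=\tr(x)+2Q(x)$.

For $a,b\in F$, the map
\[
\gamma(t)=1+ut+vt^2\ \longmapsto\ \nu(\gamma(at))+2\tr(bu)
\]
is also a homomorphism, and sends $1+xt$ to $\omega(ax)+2\tr(bx)$. This function of $x$ determines $a$ (reduce mod 2) and then $b$. We have therefore found all $q^2$ homomorphisms, and by (\ref{Kchar}) the words of $\sK$ are
\begin{equation}\label{words}
f(x)=\epsilon+\omega(ax)+2\tr(bx),\qquad\epsilon\in\ZZ_4,\ \ a,b\in F,
\end{equation}
each occurring once. If $\epsilon=A+2B$, the binary digits of $f(x)$ are
\[
\alpha(x)=\tr(ax)+A,\qquad\beta(x)=Q(ax)+\tr((b+Aa)x)+B ,
\]
where the term $Aa$ is the carry. After renaming $b+Aa$ as $b$, this is (\ref{classical}) with $r=0$. So $\phi(\sK)$ is the Kerdock code.

\subsection{Weights, and completion of the proof of Theorem~\ref{K}.}
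Applying $\nu$ to $(1+xt)(1+yt)=1+(x+y)t+xyt^2$ gives
\begin{equation}\label{add}
\omega(x+y)=\omega(x)+\omega(y)+2\tr(xy).
\end{equation}
Hence the word (\ref{words}) satisfies (\ref{quad}) with $\Lambda(y)=a^2y$. If $a\ne0$, Lemma~\ref{sum} gives $|S(f)|^2=q$ and $\wt(f)=q\pm\sqrt{q/2}$. The signs occur equally often, since $S(f+2)=-S(f)$. If $a=0$ then $\RE S(f)=0$, except for the constants 0 and 2. This proves the table.

The product $2\omega(x)\omega(\theta x)=2\tr(x)\tr(\theta x)$ has Lee weight $q/2<q-\sqrt{q/2}$, so it is not in $\sK$. By (\ref{lin}), $\phi(\sK)$ is nonlinear. Distance invariance was shown in \S2.1. \qed

\section{Preparata codes}

\begin{theo}\label{P}
The binary image of $\sP=\sK^\perp$ is a nonlinear, distance invariant code of length $l=2^{m+1}$, with $2^{l-2m-2}$ words and minimal distance $6$. Its weight distribution is the MacWilliams transform of that of the Kerdock code, and so equals that of Preparata's code.
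\end{theo}

\subsection{There are no short relations.}
The case $d=3$ of the next lemma is needed now, and the case $d=4$ in Section~6.

\begin{lem}\label{short}
Let $d=3$ or $4$. If a nonzero word $c\in\ZZ_4^F$ satisfies
\[
\sum_xc_x=0,\qquad\prod_x(1+xt)^{c_x}\equiv1\pmod{t^d},
\]
then $\wt(c)\ge2d$.
\end{lem}

\begin{proof}
The weight is even, so suppose that $\wt(c)\le2d-2\le6$. Represent the $c_x$ by integers $0,\pm1,\pm2$. Their sum $k$ is a multiple of 4, and after negating $c$ if necessary it is 0 or 4. If $k=4$ and some entry is $+2$, replace that entry by $-2$, which makes $k=0$. Put
\[
U_+=\prod_{c_x>0}(X+x)^{c_x},\qquad U_-=\prod_{c_x<0}(X+x)^{-c_x}.
\]
These are coprime, and their degrees have sum $\wt(c)$ and difference $k$. With $t=1/X$, the hypothesis says that $U_+$ and $X^kU_-$ agree in their top $d$ coefficients. So
\[
W=U_++X^kU_-\quad\text{has degree at most}\quad\deg U_+-d\ \le\ k/2-1 .
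\]
If $k=0$ then $W=0$, so $U_+=U_-=1$ and $c=0$, a contradiction.

If $k=4$ then $W$ and $U_-$ have degree at most 1, and $U_+$ has at least four distinct roots. Each root satisfies $x^4U_-(x)=W(x)$ and $U_-(x)\ne0$. For any two distinct roots $x,y$,
\[
(x+y)^4\,U_-(x)U_-(y)=W(x)U_-(y)+W(y)U_-(x)=\Delta\,(x+y),
\]
where $\Delta$ is the determinant of the coefficients of $W$ and $U_-$. Thus $(x+y)^3=\Delta/(U_-(x)U_-(y))$. For four distinct roots $x_1,\ldots,x_4$ it follows that
\[
(x_1+x_2)(x_3+x_4)\quad\text{and}\quad(x_1+x_3)(x_2+x_4)
\]
have the same cube, namely $\Delta^2/\prod_jU_-(x_j)$. Since $m$ is odd, cubing is injective on $F$, so the two products are equal. But their sum is $(x_1+x_4)(x_2+x_3)\ne0$.
\end{proof}

\noindent{\bf Remark.} In the case $k=4$, the map $x\mapsto x^4$ agrees on the roots with the fractional linear map $W/U_-$. It therefore fixes their cross-ratio, which would have to lie in $GF(4)\setminus GF(2)$.

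\subsection{Words of weight 6, and proof of Theorem~\ref{P}.}
Write $[x]$ for the unit vector at $x$. Given distinct nonzero $x,y\in F$, define $z$ by $z^2=x^2+xy+y^2$. In $\Gamma$,
\[
(1+xt)(1+yt)(1+(x+y)t)=1+z^2t^2=(1+zt)^{-2}.
\]
By (\ref{Prel}), $\sP$ contains
\begin{equation}\label{six}
c^{x,y}=[x]+[y]+[x+y]-[0]+2[z].
\end{equation}
This word has Lee weight at most 6, and is odd exactly at $0,x,y,x+y$. With Lemma~\ref{short} it shows that the minimal distance is 6.

If $x,y,y'$ are independent over $GF(2)$, then $2c^{x,y}c^{x,y'}=2[0]+2[x]$ has weight 4 and is not in $\sP$. So $\phi(\sP)$ is nonlinear, by (\ref{lin}). The remaining assertions follow from \S2.1 and $|\sK|=4^{m+1}$. \qed

\section{Goethals and Delsarte-Goethals codes}

For $1\le r\le(m-1)/2$, let $\sD_r$ be the quaternary code generated by the rows of $H$ together with those of
\begin{equation}\label{extra}
\begin{bmatrix}0&2&2\xi^{1+2^j}&2\xi^{2(1+2^j)}&\cdots&2\xi^{(n-1)(1+2^j)}\end{bmatrix},\qquad1\le j\le r .
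\end{equation}

\begin{theo}\label{DG}
Let $\delta=(m+1)/2-r$.

{\rm(a)} The code $\sD_r$ is extended cyclic, of type $4^{m+1}2^{rm}$, with minimal Lee weight $2^m-2^{m-\delta}$. Its binary image is $DG(m+1,\delta)$.

{\rm(b)} The binary image of $\sD_r^\perp$ is distance invariant and has minimal distance $8$. Its weight distribution is the MacWilliams transform of that of $DG(m+1,\delta)$, and so equals that of the Goethals code if $r=1$, and of Hergert's code in general.
\end{theo}

\begin{proof}
(a) Column $x$ of (\ref{extra}) is $2(x^{1+2^j})^2$, so its rows span the functions $2\tr(a_jx^{1+2^j})$, $a_j\in F$. The words of $\sD_r$ are therefore
\begin{equation}\label{Dwords}
f(x)=\epsilon+\omega(ax)+2\tr(bx)+2\sum_{j=1}^r\tr(a_jx^{1+2^j}).
\end{equation}
They have sum zero and are permuted by $x\mapsto\theta x$, so the code is extended cyclic. As in \S4.1 their binary digits are (\ref{classical}), which identifies $\phi(\sD_r)$.

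By (\ref{add}), $f$ satisfies (\ref{quad}) with
\[
\Lambda(y)=a^2y+\sum_{j=1}^r\big(a_jy^{2^j}+(a_jy)^{2^{-j}}\big).
\]
Now $\Lambda(y)^{2^r}$ is a polynomial of degree at most $4^r<q$, whose coefficients determine $a$ and the $a_j$. So the $4q^{r+2}$ words (\ref{Dwords}) are distinct. They have $2^{m+1}$ reductions mod 2, and this gives the type.

If $\Lambda=0$, the weight of $f$ is $0$, $q$ or $2q$. Otherwise the kernel $V$ of $\Lambda$ has at most $4^r$ elements. By Lemma~\ref{sum}, either $|S(f)|^2\le q4^r/2$, or else $|S(f)|^2=q4^r$ and $(\RE S(f))^2=q4^r/2$. In both cases $\wt(f)\ge q-2^{m-\delta}$.

It remains to attain this bound. The form $\tr(xy)$ is alternating on the hyperplane $\tr(x)=0$, which has dimension at least $2r$. So there is a subspace $E$ of dimension $r$ contained in its orthogonal complement $E^\perp$. There are $q^{r+1}$ polynomials $M(x)=\sum_{j=0}^r\mu_jx^{2^j}$ and only $q^r$ linear maps $F\to F/E^\perp$, so some nonzero $M$ maps $F$ into $E^\perp$. It has at most $2^r$ zeros, so it has exactly $2^r$ and maps onto $E^\perp$.

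Let $f(x)=\omega(M(x))$. Since $\omega$ and $\tr$ are invariant under squaring, (\ref{add}) gives
\[
f(x)=\sum_j\omega\big(\mu_j^{2^{-j}}x\big)+2\sum_{j<k}\tr\big((\mu_j\mu_k)^{2^{-j}}x^{1+2^{k-j}}\big),
\]
so $f\in\sD_r$. For this word $\tr(x\Lambda(y))=\tr(M(x)M(y))$, and hence $V=M^{-1}(E)$ has $4^r$ elements. On $V$ the function $f$ is additive, so it equals $2\tr(bx)$ there for some $b$. By Lemma~\ref{sum}, $f'=f+2\tr(bx)$ has $|S(f')|^2=q4^r$, and one of $f'$, $f'+2$ has weight $q-2^{m-\delta}$.

(b) A word $c\in\sD_r^\perp$ lies in $\sP$, and by (\ref{extra}) with $j=1$ it satisfies $\sum_xc_xx^3=0$ in $F$. Take $c_x\in\{0,1,2,3\}$ and write $\prod_x(1+xt)^{c_x}=1+\sigma_1t+\sigma_2t^2+\cdots$. Then $\sigma_1=\sigma_2=0$ by (\ref{Prel}), and Newton's identity
\[
\sum_xc_xx^3=\sigma_1^3-3\sigma_1\sigma_2+3\sigma_3
\]
gives $\sigma_3=0$. By Lemma~\ref{short} with $d=4$, the minimal weight is at least 8. Twice the word (\ref{six}) has weight 8, and it lies in $\sD_r^\perp$ because the rows (\ref{extra}) are even. The other assertions follow from \S2.1.
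\end{proof}

\section{Conclusions}

The two binary digits of Kerdock's quaternary codewords come from the two coefficients of a norm, taken modulo $t^3$. The `Preparata' and `Goethals' codes consist of the zero-sum relations among the polynomials $1+xt$, modulo $t^3$ and $t^4$ respectively. Their minimal distances are twice these exponents because $GF(2^m)$, for odd $m$, does not contain $GF(4)$.

\begin{center}{\bf Key words and phrases}\end{center}
Quaternary codes, Gray map, Kerdock code, Preparata code, Goethals code, Delsarte-Goethals code, norm, locator polynomial, cross-ratio.

\end{document}
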